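\documentclass[reprint,pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exactly minimizing Gell-Mann measurement settings \\ for quantum state tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting observables can share a measurement setting, so the cost of quantum state tomography depends on how few commuting classes an operator basis can be split into. For tensor products of Gell-Mann matrices, this number has been approached by integer programming on small registers and by graph-coloring heuristics on larger ones. In this article, we determine it. For $n$ qubits and $m$ qutrits, the minimum is $2^{n+m}(2^{m+1}-1)+1$. It equals 121 for three qutrits and 113 for two qubits and two qutrits, where the best reported partition has 144 classes. A single closed formula is exact for every register of qubits, qutrits, and even-dimensional qudits, and the class of an operator is found by one division in a finite field. With one qudit of odd dimension $d\geq5$ present, we determine the minimum to within two settings. With any fixed number of such qudits, we determine its first two asymptotic terms; for $N$ qudits of odd dimension $d$, they are $2d^N+2d^{N-1}$. We also give ancilla-free measurement circuits with at most $N(N-1)/2$ two-site gates on $N$ sites, both for the exactly optimal partitions and for arbitrary commuting sets of qubit-qutrit strings.
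\end{abstract}

\maketitle

\section{Introduction}

In quantum state tomography (QST), a density matrix is recovered from the expectation values of an operator basis. A set of mutually commuting basis elements can be read out in one measurement setting, and one would like to use as few such sets as possible. For $N$ qubits and the Pauli basis, the minimum is $2^N+1$, and it is reached by mutually unbiased bases~\cite{wootters,bandyopadhyay,lawrence,reggio}.

For qutrits and larger qudits, the usual Hermitian basis consists of tensor products of generalized Gell-Mann matrices~\cite{bertlmann}. These products do not form a group, so the Pauli construction does not apply to them directly. Moudghalya, Kockum, and Gaikwad~\cite{source} recently treated their partitioning as a graph-coloring (GC) problem. Integer linear programming (ILP) gave them optimal partitions for small registers, but it did not converge for three qutrits or for two qubits and two qutrits. There they relied on heuristics, among which the degree-of-saturation algorithm (DSATUR) did best overall. They note that the optimum for general qutrit registers is unknown, and their circuit synthesis covers Pauli operators only.

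Other work has settled related counting problems. Wang \emph{et al.}~\cite{wang} used matchings of the levels to read out all elements of a $d\times d$ density matrix with $2d-1$ bases for even $d$ and $2d$ bases for odd $d$. Liu \emph{et al.}~\cite{liu} proved that strings built from a single repeated Gell-Mann matrix need exactly $2d-1$ or $2d+1$ common local bases, for even or odd $d$, respectively. This settles the case of one qudit. Ma \emph{et al.}~\cite{ma} studied local Gell-Mann settings for few-body marginals. If the observables need not be measured individually, $D+1$ bases suffice to reconstruct a state of any dimension $D$~\cite{xiao}. None of these results gives the minimum number of commuting classes for a multi-qudit Gell-Mann basis.

Here, we find that minimum exactly for all registers of qubits, qutrits, and even-dimensional qudits. This includes every complete operator basis benchmarked in Ref.~\cite{source}, at every system size. For the remaining odd dimensions, we prove nearly matching upper and lower bounds. The main idea is that the basis contains blocks that behave like sets of Pauli strings, and that few of these blocks can share a setting. We combine this observation with the finite-field partition of Pauli strings~\cite{wootters,bandyopadhyay} and the level matchings of Refs.~\cite{wang,liu}.

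The article proceeds as follows. Section~\ref{sec:methods} works out when two strings commute and introduces the blocks. In Sec.~\ref{sec:partition}, we state the main theorem, prove its exact part and its lower bounds, and compare with Ref.~\cite{source}. Section~\ref{sec:qst} gives the circuits and a measurement schedule, and Sec.~\ref{sec:conclusion} lists what remains open. Two upper bounds for odd dimensions are proved in the appendices.

\section{Methods}
\label{sec:methods}

We first describe the commutation graph of the Gell-Mann basis. We then solve a small family of Pauli coloring problems and show how they embed in this graph.

\subsection{Gell-Mann strings}

Consider a site with levels $0,\dots,d-1$. We call a pair of levels $e=\{u<v\}$ an \emph{edge}. Up to normalization, the generalized Gell-Mann matrices are
\begin{subequations}
\begin{align}
X_e&=\kb uv+\kb vu,\\
Y_e&=-i\kb uv+i\kb vu,\\
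h_l&=\sum_{j<l}\kb jj-l\kb ll ,\qquad 1\le l\le d-1 .
\end{align}
\end{subequations}
We add $h_d=I$ and call these $d^2$ matrices \emph{letters}. On a register of $N$ sites with dimensions $d_i\geq2$, a \emph{string} is a tensor product of one letter per site. We write $\chi$ for the least number of mutually commuting classes into which the strings can be partitioned. Whether the identity string is included has no effect on $\chi$.

Two letters $f,g$ \emph{annihilate} if $fg=0$, which is equivalent to $gf=0$. They \emph{clash} if $fg$ and $gf$ are linearly independent.

\begin{lemma}
\label{lem:rules}
(i) Off-diagonal letters annihilate if their edges are disjoint and clash if their edges share exactly one level. The letters $X_e$ and $Y_e$ anticommute.

(ii) Diagonal letters commute with each other.

(iii) The letter $h_l$ and an off-diagonal letter on $\{u<v\}$ annihilate if $l<u$ and commute if $l>v$. They clash if $u\le l\le v$, except that $h_1$ anticommutes with $X_{01}$ and $Y_{01}$.

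(iv) No other letters annihilate.

(v) Two strings commute if they annihilate at some site. They do not commute if they annihilate at no site and clash at some site.
\end{lemma}

\begin{proof}
For edges $\{u,v\}$ and $\{v,w\}$ with $u\neq w$, the two products are nonzero multiples of $\kb uw$ and $\kb wu$. The rest of (i) is immediate, as is (ii).

For (iii), let $g=\omega\kb uv+\bar\omega\kb vu$, and let $\alpha,\beta$ be the entries of $h_l$ at levels $u,v$. Then
\begin{align*}
h_lg&=\alpha\omega\kb uv+\beta\bar\omega\kb vu,\\
gh_l&=\beta\omega\kb uv+\alpha\bar\omega\kb vu .
\end{align*}
These are linearly independent exactly when $\alpha^2\ne\beta^2$. The pair $(\alpha,\beta)$ equals $(0,0)$, $(-u,0)$, $(1,0)$, $(1,-v)$, and $(1,1)$ for $l<u$, $l=u$, $u<l<v$, $l=v$, and $l>v$, respectively. This gives (iii). It also gives (iv), because letters on the same edge are invertible on that edge and all diagonal letters have entry 1 at level 0.

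Finally, two nonzero tensor products can be equal only if their factors are proportional at every site. This gives (v).
\end{proof}

\subsection{Graph coloring by reduction to Pauli strings}

\subsubsection{Pauli patterns}

Define $\kappa_0=1$ and $\kappa_a=2^a+1$ for $a\geq1$. The case $b=0$ of the next lemma is the known Pauli partition~\cite{wootters,bandyopadhyay,lawrence}.

\begin{lemma}
\label{lem:pauli}
The least number of commuting classes that partition $\{I,X,Y,Z\}^{\otimes a}\otimes\{X,Y\}^{\otimes b}$ is
\begin{equation}
c(a,b)=\begin{cases}2^{a+1},& b\geq1,\\ \kappa_a,& b=0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The case $a=b=0$ is trivial. Otherwise, write Pauli strings as binary vectors $(x|z)$. Two of them commute if and only if $x\cdot z'+z\cdot x'=0$, and a commuting set spans a subspace of dimension at most $a+b$.

If $b=0$, a class holds at most $2^a-1$ of the $4^a-1$ nonidentity strings. If $b\geq1$, every string has $x_{a+1}=1$, which holds on at most half of a subspace. A class then holds at most $2^{a+b-1}$ of the $4^a2^b$ strings. This proves the lower bounds.

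For the construction with $b\geq1$, set
\begin{equation*}
\hat x=(x_1,\dots,x_a,1),\quad \hat z=\Big(z_1,\dots,z_a,\sum_{i>a}z_i\Big).
\end{equation*}
This map preserves the commutation form on our set. Choose a basis $\{\beta_i\}$ of $\mathbb F_{2^{a+1}}$ over $\mathbb F_2$, with dual basis $\{\beta_i^*\}$ under the field trace. Give the string the color
\begin{equation}
t=\zeta/\xi,\qquad \xi=\sum_i\hat x_i\beta_i\neq0,\quad\zeta=\sum_i\hat z_i\beta_i^* .
\label{eq:color}
\end{equation}
For two strings of color $t$, the commutation form is $\tr(\xi\zeta'+\zeta\xi')=2\tr(t\xi\xi')=0$.

For $b=0$, apply the same rule to $(x|z)$ over $\mathbb F_{2^a}$, with one extra color for the strings with $x=0$.
\end{proof}

\subsubsection{Cells and blocks}

A \emph{cell} is a set of letters at one site, each carrying a Pauli \emph{label}, such that any two letters obey $fg=\pm gf$ with the same sign as their labels. Annihilating letters obey both signs. We use three types of cell:
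\begin{itemize}
\item \emph{trivial} cells, with label set $\{I\}$ and weight 1;
\item \emph{edge} cells, with label set $\{X,Y\}$ and weight 1;
\item \emph{full} cells, with all four labels and weight 2.
\end{itemize}
A cell is \emph{faithful} if no two of its letters annihilate. By Lemma~\ref{lem:rules}, the following are faithful cells of the three types, with the labels in the natural order:
\begin{equation*}
\{h_l\},\qquad E_e=\{X_e,Y_e\},\qquad Q=\{h_2,X_{01},Y_{01},h_1\}.
\end{equation*}
We say that two cells clash if every letter of one clashes with every letter of the other.

A \emph{block} is a tensor product of one cell per site, and its weight is the product of their weights. Two strings in a block commute if their label strings do. The converse holds when all the cells are faithful. Hence, a block $B$ with $a$ full cells and $b$ edge cells can be split into $c(B)=c(a,b)$ commuting classes, and it needs that many if its cells are faithful. Note that $c(B)$ is twice the weight of $B$ whenever $b\geq1$.

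Let $k$ be the number of sites that are qubits or qutrits. Suppose that site $i$ carries a family of cells of total weight $w_i$, exactly one of which is not an edge cell. Suppose further that this cell is full on qubits and qutrits and trivial on all other sites. Then exactly one block $B_0$ has no edge cell, and it has $a=k$. Summing over all blocks gives
\begin{equation}
\sum_B c(B)=2\prod_i w_i-2^{k+1}+\kappa_k .
\label{eq:sum}
\end{equation}

\subsubsection{The partition}
\label{sec:construction}

A \emph{matching} is a set of disjoint edges. The edges on $d$ levels split into $d-1$ matchings for even $d$ and into $d$ matchings for odd $d$. For a matching $\mu$, the set $E_\mu=\bigcup_{e\in\mu}E_e$ is an edge cell. We divide the letters at each site into cells as follows:
\begin{itemize}
\item a qubit has the single cell $Q$, of weight 2;
\item a qutrit has the cells $Q\cup\{I\}$, $E_{02}$, and $E_{12}$, of total weight 4, where $I$ gets the label $I$;
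\item for $d\geq4$, the diagonal letters form a trivial cell, and each matching $\mu$ of the splitting gives a cell $E_\mu$. The total weight is $d$ for even $d$ and $d+1$ for odd $d$.
\end{itemize}
Every string lies in exactly one block, and we color each block by Lemma~\ref{lem:pauli}. The number of classes is given by Eq.~(\ref{eq:sum}). The class of a string is found from its letters and Eq.~(\ref{eq:color}), so the graph never has to be built.

As an example, take one qubit and one qutrit. The block $Q\otimes(Q\cup\{I\})$ takes five classes. Each of the blocks $Q\otimes E_{02}$ and $Q\otimes E_{12}$ takes four, for instance $\{IX_e,ZX_e\}$, $\{IY_e,ZY_e\}$, $\{XX_e,YY_e\}$, and $\{XY_e,YX_e\}$. The total is 13.

\section{Results and analysis}

\subsection{Partitioning}
\label{sec:partition}

We reserve the term \emph{odd qudit} for a site of odd dimension at least five. Let $r$ be the number of odd qudits. If $r\geq1$, we distinguish one of smallest dimension and write that dimension as $d_*=2s+1$. Set $w_i=d_i+1$ for each qutrit and for the distinguished qudit, and $w_i=d_i$ for all other sites. Define
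\begin{equation}
W=\prod_iw_i,\qquad \Phi=2W-2^{k+1}+\kappa_k .
\end{equation}

\begin{theorem}
\label{thm:main}
(a) If $r=0$, then $\chi=\Phi$.

(b) If $r\geq1$, then $\chi\geq\Phi-\lfloor2^k/s\rfloor$.

(c) If $r=1$, then $\chi\le\min\{\Phi,\ \Phi-\lfloor2^k/s\rfloor+2\}$. In particular, $\chi=\Phi$ when $2^k<s$.

(d) For every $r\geq1$ and $\varepsilon>0$, we have $|\chi-\Phi|\le\varepsilon W/d_*$ whenever $d_*$ exceeds a constant that depends only on $r$ and $\varepsilon$.
\end{theorem}

Section~\ref{sec:construction} gives $\chi\le\Phi$ for $r\le1$. We prove the lower bounds here. The remaining upper bounds in (c) and (d) are proved in Appendices~\ref{app:one} and~\ref{app:many}.

\begin{proof}[Proof of (a)]
Choose the following family of faithful cells at each site:
\begin{equation}
\begin{array}{ll}
Q, & d=2,\\
Q,\ E_{02},\ E_{12}, & d=3,\\
\{h_{d-1}\},\ E_{0,d-1},\dots,E_{d-2,d-1},\quad & d\geq4 .
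\end{array}
\label{eq:stars}
\end{equation}
The total weights are $2$, $4$, and $d$. By Lemma~\ref{lem:rules}, distinct cells of one family clash, so no two letters of a family annihilate. Strings from different blocks therefore never commute. Each block $B$ needs $c(B)$ classes of its own, and Eq.~(\ref{eq:sum}) gives $\chi\geq\Phi$.
\end{proof}

\begin{proof}[Proof of (b)]
Use the families in Eq.~(\ref{eq:stars}) at all sites except the distinguished one. There, use the cell $Q$, all cells $E_e$ with $e\ne\{0,1\}$, and the $s-1$ cells $\{h_3\},\{h_5\},\dots,\{h_{d_*-2}\}$. Their total weight is
\begin{equation*}
2+(sd_*-1)+(s-1)=s(d_*+1).
\end{equation*}

We first show that a subfamily of these cells with no clashing pair has at most $s$ members. Associate the edge $\{0,1\}$ with $Q$. By Lemma~\ref{lem:rules}, $Q$ clashes with every $E_e$ whose edge contains exactly one of the levels 0 and 1. The edges of the subfamily thus form a matching. Suppose that the subfamily also contains $p$ cells $\{h_l\}$. None of its edges $\{u<v\}$ can satisfy $u\le l\le v$ for one of these $l$. Deleting these $p$ odd-numbered levels leaves $p+1$ intervals, each with an odd number of levels, and every edge lies inside one interval. The matching therefore has at most $[d_*-p-(p+1)]/2=s-p$ edges, as required.

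Next, take two commuting strings from different blocks. They do not annihilate at any other site. If their cells at the distinguished site were equal or clashing, the strings would annihilate nowhere and clash somewhere, contrary to Lemma~\ref{lem:rules}(v). A commuting class thus meets at most $s$ blocks. Since block $B$ meets at least $c(B)$ classes, $s\chi\geq\sum_Bc(B)$.

The blocks have total weight $sW$. Exactly $s$ of them have no edge cell: one with $a=k+1$, and $s-1$ with $a=k$. Hence
\begin{align*}
\sum_Bc(B)&=2sW-(2^{k+1}-1)-(s-1)(2^{k+1}-\kappa_k)\\
&=s\Phi-(\kappa_k-1)\ \geq\ s\Phi-2^k .
\end{align*}
Dividing by $s$ and rounding up proves (b).
\end{proof}

For $n$ qubits and $m$ qutrits, Theorem~\ref{thm:main}(a) reads
\begin{equation}
\chi=2^{n+m}\,(2^{m+1}-1)+1 .
\label{eq:hybrid}
\end{equation}
Table~\ref{tab:compare} compares this formula with Ref.~\cite{source}. It reproduces the ILP optima quoted there and supplies the values that ILP could not reach. For two qubits and two qutrits, it lowers the number of settings from 144 to 113 and shows that no further reduction is possible.

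\begin{table}
\caption{Numbers of commuting classes for registers of qubits (q) and qutrits (t). The DSATUR and ILP entries are taken from the text of Ref.~\cite{source}. A dash means that no value is quoted there, and n.c.\ means that ILP did not converge. The last column is Eq.~(\ref{eq:hybrid}); its qubit-only values were already known.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
Register & Operators & DSATUR & ILP & Minimum\\
\hline
4q & 255 & 25 & 17 & 17\\
5q & 1023 & 63 & n.c. & 33\\
2t & 80 & 29 & 29 & 29\\
3t & 728 & -- & n.c. & 121\\
4t & 6560 & -- & -- & 497\\
1q$\otimes$1t & 35 & -- & -- & 13\\
2q$\otimes$1t & 143 & -- & -- & 25\\
1q$\otimes$2t & 323 & 63 & 57 & 57\\
2q$\otimes$2t & 1295 & 144 & n.c. & 113\\
\end{tabular}
\end{ruledtabular}
\end{table}

The theorem also shows how the cost depends on the local dimension. Let $D=\prod_id_i$. If all $d_i$ are even and at least four, then $\chi=2D-1$. A qutrit, however, costs as much as a four-level system to leading order, so $m$ qutrits need about $2D^{\log_34}\approx2D^{1.26}$ settings.

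Large odd qudits behave differently. For fixed $N$ and odd $d\to\infty$, part (d) gives
\begin{equation}
\chi=2d^N+2d^{N-1}+o(d^{N-1})
\end{equation}
for $N$ qudits of dimension $d$. The site-by-site construction of Sec.~\ref{sec:construction} uses $2(d+1)^N-1$ classes, with second term $2Nd^{N-1}$. At this order, the optimum pays for odd dimension only once, rather than once per site.

\subsection{Quantum state tomography}
\label{sec:qst}

To run the experiments, we need a change of basis for each class and an order for the classes. For the first task, we lift graph-state measurement circuits, which are known for qubits~\cite{vandennest,miller}, to pairs of qudit levels.

\begin{theorem}
\label{thm:circuit}
Let $\mathcal S$ be a class of the partition in Sec.~\ref{sec:construction}, or an arbitrary commuting set of strings on qubits and qutrits. Then $\mathcal S$ is diagonalized, without ancillas, by a layer of single-site gates, at most $N(N-1)/2$ diagonal two-site gates, and a second layer of single-site gates. The circuit is found by Gaussian elimination over $\mathbb F_2$.
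\end{theorem}

\begin{proof}
In the first case, $\mathcal S$ lies in one block and its label strings commute. In the second case, no two letters of a qubit or qutrit annihilate, and the cells $Q$, $E_{02}$, and $E_{12}$ clash pairwise. The nonidentity letters that occur at a given site thus lie in one cell. If we give $I$ the label $I$, the label strings again commute.

In both cases, site $i$ has a matching $\mu_i$, possibly empty, such that each letter occurring there has one of two forms. Either it equals its label $X$, $Y$, or $Z$ on one edge of $\mu_i$ and vanishes elsewhere, or it is diagonal, constant on each edge of $\mu_i$, and labeled $I$.

A commuting set of Pauli strings extends, up to signs, to the stabilizer of a stabilizer state. Every such state is mapped to a graph state by single-qubit Clifford gates, which can be found by Gaussian elimination~\cite{vandennest}. We thus obtain Clifford gates $C_i$ and a graph with adjacency matrix $\Gamma$ such that conjugation by $\bigotimes_iC_i$ sends each label string to a multiple of $X^xZ^{\Gamma x}$ for some $x\in\mathbb F_2^N$.

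Lift a single-qubit gate to site $i$ by applying it on every edge of $\mu_i$ and fixing the unmatched levels. Lift the controlled-$Z$ gate to the gate that gives a sign $-1$ exactly when both sites are in the upper level of a matched edge. Our circuit applies the lifted $C_i$, the lifted controlled-$Z$ gates of $\Gamma$, and lifted Hadamard gates on all sites.

To check it, choose at each site either an edge of $\mu_i$ or an unmatched level. These choices split the Hilbert space into sectors that are invariant under the circuit and under $\mathcal S$. Fix a sector, and let $J$ be the set of sites where an edge was chosen. On this sector, the circuit acts as the qubit circuit on $J$ for the induced graph $\Gamma_{JJ}$.

A string that does not vanish on the sector has label $I$ outside $J$, and it acts as a multiple of its label string. Its vectors $x$ and $\Gamma x$ therefore vanish outside $J$. After the first layer, it acts as a multiple of $X^{x_J}Z^{\Gamma_{JJ}x_J}$. The controlled-$Z$ gates turn this into a multiple of $X^{x_J}$, and the Hadamard gates make it diagonal.
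\end{proof}

Reference~\cite{source} proposes to measure large classes first. For our partition, a rule of this kind is optimal at every stage if we count the strings that act nontrivially on all qutrits.

\begin{proposition}
On $n$ qubits and $m$ qutrits, with $N=n+m$, let $\mathcal T$ be the set of $4^n8^m$ strings with no identity letter on a qutrit. Measure the $2^N+1$ classes of the block $B_0$ first, and then the others in any order. For every $K\le\chi$, the first $K$ settings cover as many strings of $\mathcal T$ as any $K$ commuting sets can.
\end{proposition}

\begin{proof}
The set $\mathcal T$ is the union of the blocks built from Eq.~(\ref{eq:stars}), and a commuting set meets at most one of them. By the counting in Lemma~\ref{lem:pauli}, $j$ commuting sets cover at most $\min\{4^N,1+j(2^N-1)\}$ strings of $Q^{\otimes N}$. In any other block, each set covers at most $2^{N-1}$ strings. Our classes meet these bounds with equality, since they partition each block into the minimum number of sets; the string labeled $I^{\otimes N}$ is covered by the first setting. Because $2^N-1\geq2^{N-1}$, it is best to complete $Q^{\otimes N}$ first.
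\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

We have determined the minimum number of commuting classes of Gell-Mann strings for every register of qubits, qutrits, and even-dimensional qudits. The optimal partitions are explicit and come with measurement circuits of quadratic size. For these operator bases, the construction replaces a GC search on an exponentially large graph.

For odd local dimensions $d\geq5$, our results are not exact in general. With one such qudit, a gap of at most two settings remains. With several, we have two asymptotic terms for fixed $r$, but not the growth rate as $r\to\infty$ at fixed $d$. That regime involves the strong powers of the triangular graph (Appendix~\ref{app:many}), whose Shannon capacity for odd $d\geq5$ is, to our knowledge, still unknown~\cite{mathew}.

Our lower bounds concern the task posed in Ref.~\cite{source}, in which each prescribed string is measured within some setting. They count settings rather than shots. They also show that this task is exponentially more costly for qutrits than reconstruction from $D+1$ bases~\cite{wootters,xiao}, however well the coloring is done. For proper subsets of the strings, our partitions and circuits remain valid but need not be optimal, and GC heuristics remain useful there.

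\appendix

\section{One odd qudit}
\label{app:one}

Here, we complete the proof of Theorem~\ref{thm:main}(c). For $k=0$, the bound $\chi\le\Phi$ suffices, so let $q=2^k\geq2$ and $d=d_*$.

We use the Goldberg--Seymour theorem, proved by Chen, Jing, and Zang~\cite{cjz}. It states that a loopless multigraph of maximum degree $\Delta$ has a proper edge coloring with $\max\{\Delta+1,\lceil\Lambda\rceil\}$ colors. Here, $\Lambda$ is the maximum of $2e(U)/(|U|-1)$ over vertex sets $U$ of odd size at least three, and $e(U)$ counts the edges inside $U$.

Let $B'$ be the block with no edge cell on the other $N-1$ sites. The strings with a factor in $B'$ and an arbitrary letter on the odd qudit take up $2qd+q+1$ classes in Sec.~\ref{sec:construction}. We repartition only these strings. Fix a matching $\mu$ that contains $\{0,1\}$ and covers every level except 2.

First, $Q\cup\{I\}\cup E_\mu$ is a full cell, since the letters of $Q$ annihilate those on the other edges of $\mu$. Its product with $B'$ takes $2q+1$ classes.

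Second, the letters $h_3,\dots,h_{d-1}$ and $X_{02}$ commute, so they form a trivial cell. Its product with $B'$ takes $q+1$ classes.

The remaining strings split into commuting pieces, each belonging to one edge. There are $2q$ pieces for each edge outside $\mu$ other than $\{0,2\}$, and $q+1$ pieces for the letter $Y_{02}$. Form a multigraph $H$ on the levels with one edge per piece. Pieces on disjoint edges annihilate, so a proper edge coloring of $H$ merges the pieces into commuting classes.

The maximum degree of $H$ is $\Delta=2q(d-1)-(q-1)$, attained at level 2. The number of edges is $2qs(d-1)-(q-1)$, so the full vertex set contributes $2q(d-1)-(q-1)/s$ to $\Lambda$. A smaller odd set $U$ contributes at most $2q|U|\le2q(d-2)$. Since $s\geq2$ and $q$ is even, we have $\lfloor(q-1)/s\rfloor\le q/2-1\le q-2$. Hence $H$ can be colored with $2q(d-1)-\lfloor(q-1)/s\rfloor$ colors.

Adding the three contributions gives
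\begin{equation}
\chi\le\Phi+1-\lfloor(q-1)/s\rfloor\le\Phi-\lfloor q/s\rfloor+2 .
\end{equation}

\section{Several odd qudits}
\label{app:many}

Here, we prove Theorem~\ref{thm:main}(d). The lower bound follows from (b), because $W\geq2^kd_*$ implies $2^k/s\le W/(sd_*)$. The upper bound for $r=1$ follows from (c). We therefore fix $r\geq2$, number the odd qudits so that $d_*=d_1\le\dots\le d_r$, and set $D_{\rm o}=d_1\cdots d_r$. All $o(1)$ terms refer to $d_1\to\infty$ and are uniform in the other dimensions.

\subsection{Reduction to coloring boxes}

For $S\subseteq\{1,\dots,r\}$, a \emph{box} on $S$ is a Cartesian product of one edge from each site in $S$. Let $\gamma(S)$ be the least number of colors for the boxes on $S$ such that boxes of equal color are disjoint, with $\gamma(\emptyset)=1$. This is the chromatic number of a strong product of triangular graphs, i.e., line graphs of complete graphs.

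We treat the $r$ odd qudits as one composite site. Its diagonal strings form a trivial cell. For nonempty $S$ and a fixed color, collect the strings that are diagonal outside $S$ and, inside $S$, off-diagonal on the edges of a box of that color. Label such a string $X$ or $Y$ according to whether it has an even or odd number of letters $Y_e$. Strings on different boxes annihilate. Strings on the same box commute if their labels agree and anticommute otherwise. This collection is thus an edge cell.

The composite site has total weight $G=\sum_S\gamma(S)$. Let $W'$ be the product of the $w_i$ over the other sites, so that $W=W'D_{\rm o}(1+1/d_1)$. Equation~(\ref{eq:sum}) gives
\begin{equation}
\chi\le2W'G-2^{k+1}+\kappa_k .
\label{eq:composite}
\end{equation}
It therefore suffices to show that
\begin{equation}
G\le D_{\rm o}\left(1+\frac{1+o(1)}{d_1}\right).
\label{eq:goal}
\end{equation}

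We have $\sum_S\prod_{i\in S}(d_i-1)=D_{\rm o}$. For a proper subset $S$, coloring each site separately gives $\gamma(S)\le\prod_{i\in S}d_i$. This exceeds $\prod_{i\in S}(d_i-1)$ by at most $rD_{\rm o}/d_1^2$. Equation~(\ref{eq:goal}) thus follows from the next lemma.

\begin{lemma}
With $M=\prod_{i=1}^r(d_i-1)$, we have
\begin{equation*}
\gamma(\{1,\dots,r\})\le M+(1+o(1))M/d_1 .
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1: a dense packing.} This step is the cube packing and expansion method of Baumert \emph{et al.}~\cite{baumert}; see also Ref.~\cite{bohman}. Let $p=2^rt+1$ be the largest integer of this form with $p\le d_1$. In $\mathbb Z_p^r$, take the cubes $x+\{0,1\}^r$ for which
\begin{equation*}
x_1+2x_2+\dots+2^{r-1}x_r\in\{0,2^r,\dots,(t-1)2^r\}\pmod p .
\end{equation*}
The linear form maps each cube bijectively onto $2^r$ consecutive residues. Its value at a covered point therefore determines the cube containing that point. The cubes are disjoint and cover a fraction $1-1/p$ of the torus.

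Any side of the torus can be lengthened by two without lowering this fraction. To do so, choose a slice perpendicular to that side whose covered fraction is at least the average, and replace it by three copies. Each cube meeting the slice is stretched to length four and can be cut into two cubes. Repeating this, we reach $T=\prod_i\mathbb Z_{d_i}$.

Let $A\subset T$ be the set of corners of the resulting packing. The $2^r$ translates $A+\eta$, with $\eta\in\{0,1\}^r$, are pairwise disjoint, and each is the corner set of a packing. The complement $L$ of their union has density at most $1/p$.

\emph{Step 2: coloring most boxes.} By Walecki's construction~\cite{alspach}, the edges on $d_i$ levels split into $(d_i-1)/2$ Hamilton cycles. Choose one cycle per site; there are $M/2^r$ such choices $\tau$. Each $\tau$ identifies the product of the level sets with $T$, and the boxes made from edges of its cycles with the unit cubes of $T$. Every box belongs to exactly one $\tau$.

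For each $\tau$, pick an independent, uniformly random shift $z_\tau\in T$. Use one new color for each of the $2^r$ packings with corner sets $z_\tau+A+\eta$. This takes $M$ colors in total. The boxes left uncolored are those with corners in $z_\tau+L$, so each box is left with probability at most $1/p$.

\emph{Step 3: coloring the rest.} The uncolored boxes form a $2^r$-uniform hypergraph. Set $\Delta_0=M/p$. A point lies in $M$ boxes, so its expected degree is at most $\Delta_0$. Two distinct points lie in at most $M/(d_1-1)$ common boxes, so their expected codegree is at most $\Delta_0/(d_1-1)$.

Each degree or codegree is a sum over $\tau$ of independent variables in $[0,2^r]$. For fixed $\delta\in(0,1)$, Bernstein's inequality shows that it exceeds its mean by $\delta\Delta_0$ with probability at most $\exp[-\delta^2\Delta_0/(3\cdot2^r)]$. Since $r\geq2$, we have $\Delta_0\geq d_r/2$, while there are at most $d_r^{2r}$ points and pairs of points. For large $d_1$, some choice of shifts therefore gives maximum degree at most $(1+\delta)\Delta_0$ and maximum codegree at most $2\delta\Delta_0$.

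We now apply the Pippenger--Spencer theorem~\cite{pippenger}, in the form given by Kahn~\cite{kahn}. For fixed edge size, a hypergraph with maximum degree at most $\Delta$ and maximum codegree $o(\Delta)$ has a proper edge coloring with $(1+o(1))\Delta$ colors. Since $\delta$ is arbitrary and $p>d_1-2^r$, the remaining boxes need at most $(1+o(1))M/d_1$ colors.
\end{proof}

\subsection{An explicit example}

For two qudits whose dimension $d$ is a prime power with $d\equiv1\pmod4$, the boxes can be colored explicitly. Identify the levels with $\mathbb F_d$, and let $\iota^2=-1$. Write a box as $\{y_1\pm\delta_1\}\times\{y_2\pm\delta_2\}$. Choose the signs so that $\rho=\delta_1/\delta_2$ lies in a fixed set of representatives of $\mathbb F_d^*/\{\pm1\}$.

The form $\varphi(x)=x_1+\iota\rho x_2$ maps the box bijectively onto $\varphi(y)+(1+\iota)\delta_1\{\pm1,\pm\iota\}$. Each coset of $\{\pm1,\pm\iota\}$ in $\mathbb F_d^*$ consists of two pairs $\pm\delta$, which we number 0 and 1. Color the box by $\rho$, by $\varphi(y)$, and by the number of $\pm\delta_1$. This uses $d(d-1)$ colors.

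If a box of a given color contains a point $x$, then $\varphi(x)-\varphi(y)$ determines the coset of $\delta_1$. The color then determines $\pm\delta_1$ and $\pm\delta_2$, and the same value determines the offset $x-y$. Boxes of equal color are thus disjoint, and $G\le d^2+d+1$. Equation~(\ref{eq:composite}) and Theorem~\ref{thm:main}(b) give
\begin{equation}
2d^2+2d-1\le\chi\le2d^2+2d+1 .
\end{equation}
For two five-level systems, the minimum therefore lies between 59 and 61, whereas the site-by-site construction uses 71 settings.

\end{document}
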